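\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Controlled all-coupling theory of the Bogoliubov-Fr\"ohlich polaron:\\
energy bounds and the heavy-impurity solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a running-mass theory of an impurity in a Bose-Einstein condensate, within the Fr\"ohlich model, with errors that are bounded uniformly in the coupling and the ultraviolet cutoff. For every boson-to-impurity mass ratio $m/M$, a single variational function bounds the energy from both sides. For heavy impurities we obtain the renormalized energy in closed form with relative error $O(m/M)$, and the crossover function of the effective mass with relative error $O(\sqrt{m/M})$. Both formulas hold from weak to strong coupling. They follow from an exact flow inequality for the frequency-dependent mass.
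\end{abstract}

\maketitle

\section{Introduction}

A mobile particle dressed by a bath of bosons is one of the oldest problems of many-body theory. Its weak- and strong-coupling limits are often tractable, but the region between them is usually described by approximations of unknown accuracy. Impurities in a Bose-Einstein condensate (BEC) have given this problem a tunable realization \cite{Exp}. As long as the condensate is only weakly deformed, they are described by the Bogoliubov-Fr\"ohlich Hamiltonian \cite{Tempere,LT}.

Grusdt, Shchadilova, Rubtsov and Demler \cite{GSRD} treated this Hamiltonian with a renormalization group (RG) in which the impurity mass runs with the phonon momentum. They discovered a logarithmic ultraviolet (UV) divergence of the energy and predicted a smooth crossover of the polaron mass. An extended RG \cite{Grusdt}, correlated Gaussian states \cite{Gauss} and path integrals with general memory kernels \cite{IT} have since been compared with diagrammatic Monte Carlo data \cite{MC}, often with very good agreement. None of these schemes comes with an error estimate.

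On the rigorous side, Lampart \cite{Lampart} found the exact divergent terms and proved that the energy converges once they are subtracted. That work does not evaluate the limit. My\'sliwy and Seiringer \cite{MS} proved two-sided energy bounds for gapped phonons with regular interactions. Polzer \cite{Polzer} recently obtained energy and mass bounds at all couplings for completely monotone form factors. The BEC model satisfies neither set of hypotheses.

Here we prove three statements, each valid for every coupling $\alpha$. Let $\eps=m/M$. First, at any mass ratio and any finite cutoff, the ground state energy obeys
\begin{equation}
\mathcal E(\alpha)\le E\le(1+\eps)\,\mathcal E\Big(\frac{\alpha}{1+\eps}\Big),
\label{main1}
\end{equation}
where $\mathcal E$ is a mean-field (MF) energy with a variational running mass. Second and third, for small $\eps$ and with the cutoff removed, the renormalized energy and the polaron mass are
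\begin{align}
E_{\rm ren}&=\frac{R(x)}{m\xi^2}\,[1+O(\eps)],\qquad x=\frac{\alpha\,\eps(1+\eps)^2}{3\sqrt2},
\label{main2}\\
M_{\rm p}&=M(1+x)-m\,G(x)\,[1+O(\sqrt\eps)].
\label{main3}
\end{align}
Here $\xi$ is the healing length, and $R$ and $G$ are the explicit functions \eqref{R} and \eqref{G}. The error terms are uniform in $x\in(0,\infty)$. The formulas therefore include the regime $x\gg1$, where the phonon cloud outweighs the impurity and an expansion in $1/M$ at fixed $\alpha$ fails. To our knowledge they are the first error-controlled evaluation of the renormalized energy, and of the beyond-MF mass, across the whole crossover.

Section \ref{model} sets up the model, and Sec.~\ref{mf} proves Eq.~\eqref{main1}. In Sec.~\ref{flow} we derive the flow inequality and apply it to the polaron mass. The cutoff is removed from the energy in Sec.~\ref{cutoff}. Section \ref{results} evaluates $R$ and $G$ and compares with the RG. Experiments and open questions are the subject of Secs.~\ref{exp} and \ref{out}.

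\section{Fr\"ohlich Hamiltonian}
\label{model}

\subsection{Model}

In the frame of the impurity \cite{LLP}, at total momentum $\mathbf P$ and with $\hbar=1$,
\begin{equation}
H(\mathbf P)=\frac{(\mathbf P-\mathbf P_{\rm ph})^2}{2M}
+\int_{k<\Lambda}d^3k\,\big[\omega_k a^\dagger_{\mathbf k}a_{\mathbf k}+V_k(a_{\mathbf k}+a^\dagger_{\mathbf k})\big],
\end{equation}
where $\mathbf P_{\rm ph}$ is the phonon momentum. The dispersion, the form factor and $\alpha=8\pi n_0a_{\rm IB}^2\xi$ are those of Ref.~\cite{GSRD}, with $n_0$ the density and $a_{\rm IB}$ the impurity-boson scattering length. We choose units with $2m=1$ and $m\xi^2=1$. Then $M=1/(2\eps)$, the speed of sound is $1$, and
\begin{equation}
\omega_k=k\sqrt{1+k^2},\qquad V_k^2=\frac{3xM}{2\pi^2}\,\frac{k}{\sqrt{1+k^2}},\qquad
\frac{k^2}{2M}\le\eps\,\omega_k .
\label{units}
\end{equation}
The last inequality is the source of our small parameter. We abbreviate $d\mu=V_k^2\,1_{k<\Lambda}\,d^3k$ and $\vartheta=1+\eps$.

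Let $E(\mathbf P)$ be the bottom of the spectrum and $E=E(0)$. By $M_{\rm p}$ we mean any limit point of $P^2/\{2[E(\mathbf P)-E]\}$ as $P\to0$. The letter $K$ denotes numerical constants, independent of all parameters, and $a\lesssim b$ means $a\le Kb$. The number $\eps_*>0$ is a sufficiently small numerical constant.

We use two known facts for $\Lambda<\infty$:
\begin{equation}
E(\mathbf P)=-\lim_{T\to\infty}\frac1T\ln\langle0|e^{-TH(\mathbf P)}|0\rangle,\qquad
E(\mathbf P+\mathbf Q)\ge E(\mathbf P)-\frac{PQ}{M}.
\label{facts}
\end{equation}
The first is a consequence of Perron-Frobenius theory \cite{PF}. The second follows from $E(\mathbf P)\ge E$ and the concavity of $E(\mathbf P)-P^2/2M$, see Ref.~\cite{HL}, Sec.~3. It also shows that the decoupled modes $k>\Lambda$, which we omit, would not change $E(\mathbf P)$ for $P<M$.

\subsection{Path and diagram measures}

Fix $T\ge1$ and $\Lambda<\infty$. Consider $\mathbb R^3$-valued functions on an imaginary-time circle of length $T$, with the $L^2$ product $(f,g)$. A phonon line is the function $\ell=\mathbf k\,1_I$, where $I=[t,t+\tau]$ and $0<\tau<T$. It carries the weight
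\[
d\rho(\ell)=e^{-\omega_k\tau}\,dt\,d\tau\,d\mu .
\]
This measure is finite and invariant under $\ell\to-\ell$. Let the impurity velocity $X$ be white noise under $\av{\cdot}_0$, with $\av{X(f)X(g)}_0=(f,g)/M$. Writing $\eta=\ell_1+\dots+\ell_n$, we define
\begin{equation}
Z_T(f)=\sum_{n\ge0}\frac1{n!}\int d\rho(\ell_1)\cdots d\rho(\ell_n)\,e^{-\|f+\eta\|^2/2M}
=\Big\langle e^{iX(f)}\exp\int d\rho\,\cos X(\ell)\Big\rangle_0 .
\label{Z}
\end{equation}

For a constant function $f=\mathbf P$ with $P<M$,
\begin{equation}
E(\mathbf P)=-\lim_{T\to\infty}T^{-1}\ln Z_T(\mathbf P).
\label{limit}
\end{equation}
Indeed, the diagrams with no line through $t=0$ form the Dyson series of $\langle0|e^{-TH(\mathbf P)}|0\rangle$, which is thus a lower bound on $Z_T(\mathbf P)$. Conversely, fix the lines through $t=0$, with sum $\eta_0$. The other lines sum to a vacuum expectation of time-ordered propagators of $H(\mathbf P+\eta_0(t))$. By Eq.~\eqref{facts} this is at most $e^{-TE(\mathbf P)}\prod_ie^{Pk_i\tau_i/M}$. Summing over the fixed lines costs at most the $T$-independent factor $\exp\int d\mu\,(\omega_k-Pk/M)^{-2}$.

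The two forms of $Z_T(0)$ define an average $\EE$ over diagrams and an average $\av{\cdot}$ over paths. With $Y(f)=(f,\eta)/M$, they are related by
\begin{equation}
\phi(f):=\av{\cos X(f)}=\frac{Z_T(f)}{Z_T(0)}=\phi_0(f)\,\EE\,e^{Y(f)},\qquad \phi_0(f)=e^{-\|f\|^2/2M}.
\label{dual}
\end{equation}
Equation \eqref{dual} and its continuation to imaginary $f$ give
\begin{equation}
\phi_0\le\phi\le1,\qquad \EE\,e^{Y(f)}\le e^{\|f\|^2/2M},\qquad \av{e^{X(f)}}\le e^{\|f\|^2/2M}.
\label{subG}
\end{equation}

By symmetry, the velocity covariance is a scalar multiplier in the frequency $\nu\in(2\pi/T)\mathbb Z$. This defines the \emph{exact running mass} $M[1+y(\nu)]$:
\begin{equation}
C(f,g):=\av{X(f)X(g)}=\frac1M\Big(f,\frac1{1+y}\,g\Big),\qquad
\EE[Y(f)Y(g)]=\frac1M\Big(f,\frac y{1+y}\,g\Big).
\label{y}
\end{equation}
The second identity follows from Eq.~\eqref{dual} and shows that $y\ge0$. Similarly, $\int d\rho\,(f,\ell)(\ell,g)=M(f,u_Tg)$, where
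\begin{equation}
u_T(\nu)=\frac2{3M}\int d\mu\,k^2\!\int_0^T\!d\tau\,e^{-\omega_k\tau}\,\frac{1-\cos\nu\tau}{\nu^2}
\ \le\ u(\nu):=\frac2{3M}\int\frac{d\mu\,k^2}{\omega_k(\omega_k^2+\nu^2)} .
\label{u}
\end{equation}
As $T\to\infty$, $u_T\to u$ uniformly. The function $u$ increases with $\Lambda$. At $\Lambda=\infty$ the integrand is rational in $k$, and residues give
\begin{equation}
u_\infty(\nu)=\frac{2x}{s}\Big[1-\frac2{(1+s)^2}\Big],\qquad s=\sqrt{1+2|\nu|}.
\label{uinf}
\end{equation}
In particular $x/s\le u_\infty\le2x/s$ and $u_\infty\le u_\infty(0)=x$.

\section{Mean-field theory with a running mass}
\label{mf}

Coherent phonon states \cite{LLP} give $E_\MF=-\int d\mu/\Omega_k$, with $\Omega_k=\omega_k+k^2/2M$. The dipole approximation instead expands the cosine in Eq.~\eqref{Z} to second order. It gives $y=u_T$, and the familiar zero-point energy $\frac3{2\pi}\int_0^\infty\ln(1+u)\,d\nu$ of a particle in a linear bath \cite{FLO}. The part of this energy beyond first order in $\alpha$ is $-J$, where
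\[
J=\frac3{2\pi}\int_0^\infty\Phi(u(\nu))\,d\nu,\qquad \Phi(u)=u-\ln(1+u).
\]

We now combine the two approximations. For a bounded, integrable, nonincreasing function $w\ge0$ on $[0,\infty)$, set
\begin{equation}
\frac1{M_w(k)}=\frac2{\pi M}\int_0^\infty\frac{\omega_k\,d\nu}{(\omega_k^2+\nu^2)(1+w)},\qquad
\mathcal S[w]=\frac3{2\pi}\int_0^\infty\Big[\ln(1+w)-\frac w{1+w}\Big]d\nu,
\end{equation}
and define
\begin{equation}
\mathcal E(\alpha)=\inf_w\Big\{\mathcal S[w]-\int\frac{d\mu}{\omega_k+k^2/2M_w(k)}\Big\}.
\label{calE}
\end{equation}

\begin{theorem}
\label{T1}
For all $\alpha>0$, $\eps>0$ and $\Lambda<\infty$,
\[
E_\MF-J\ \le\ \mathcal E(\alpha)\ \le\ E\ \le\ \vartheta\,\mathcal E(\alpha/\vartheta)\ \le\ E_\MF-\vartheta^{-5}J .
\]
\end{theorem}

\emph{Lower bound.} The argument belongs to the commutator method of Refs.~\cite{LY,MS}, in the form of Robertson's uncertainty relation \cite{Rob}. The recoil term it produces resembles that of Tulub's variational theory \cite{Tulub}.

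Take a state with bounded phonon number and average it over rotations, which leaves $\av{H(0)}$ unchanged. In this part of the proof brackets denote quantum expectations. The amplitude $\beta_k=\av{a_{\mathbf k}}$ is radial. Divide the ball $k<\Lambda$ into finitely many shells $B_n$, discarding the innermost one and those on which $\beta$ vanishes. Let $\omega_n=\inf_{B_n}\omega$ and
\[
g_n^2=\frac13\int_{B_n}k^2|\beta_k|^2d^3k,\qquad
b_{nj}=\frac1{g_n}\int_{B_n}k_j\,\overline{\beta_k}\,(a_{\mathbf k}-\beta_k)\,d^3k,\qquad j=1,2,3.
\]
These are independent canonical modes, so
\[
\Big\langle\int\omega_ka^\dagger_{\mathbf k}a_{\mathbf k}\Big\rangle\ge\int\omega_k|\beta_k|^2+\sum_{n,j}\omega_n\av{b^\dagger_{nj}b_{nj}} .
\]
They also satisfy $\av{[b_{nj},P_{{\rm ph},j}]}=g_n$.

Fix $j$, and let $O_a$ run over the Hermitian operators
\[
P_{{\rm ph},j}/\sqrt M,\qquad q_n=\sqrt{\omega_n/2}\,(b_{nj}+b_{nj}^\dagger),\qquad p_n=i\sqrt{\omega_n/2}\,(b_{nj}^\dagger-b_{nj}).
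\]
Write $\av{O_aO_b}=(\mathsf S+\frac i2\mathsf A)_{ab}$, with $\mathsf S$ real symmetric and $\mathsf A$ real antisymmetric. Both matrices $\mathsf S\pm\frac i2\mathsf A$ are nonnegative, so $\tr\mathsf S\ge\frac12\tr|\mathsf A|$. Up to sign, the nonzero entries of $\mathsf A$ are $\omega_n$ between $q_n$ and $p_n$, and $g_n\sqrt{2\omega_n/M}$ between the momentum and $p_n$. Its eigenvalues $0,\pm i\tilde\omega_n$ therefore satisfy
\[
\prod_n\frac{\nu^2+\tilde\omega_n^2}{\nu^2+\omega_n^2}=1+\frac2M\sum_n\frac{g_n^2\omega_n}{\nu^2+\omega_n^2}.
\]
Since $\int_0^\infty\ln[(\nu^2+a^2)/(\nu^2+b^2)]\,d\nu=\pi(a-b)$, we find
\[
\Big\langle\frac{P_{{\rm ph},j}^2}{2M}+\sum_n\omega_nb^\dagger_{nj}b_{nj}\Big\rangle
\ge\frac12\sum_n(\tilde\omega_n-\omega_n)
=\int_0^\infty\frac{d\nu}{2\pi}\ln\Big[1+\frac2M\sum_n\frac{g_n^2\omega_n}{\nu^2+\omega_n^2}\Big].
\]
Sum over $j$ and refine the shells. Fatou's lemma gives
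\[
\av{H(0)}\ge\int(\omega_k|\beta_k|^2+2V_k\operatorname{Re}\beta_k)\,d^3k+\frac3{2\pi}\int_0^\infty\ln(1+w)\,d\nu,\qquad
w=\frac2{3M}\int\frac{k^2|\beta_k|^2\omega_k}{\omega_k^2+\nu^2}\,d^3k .
\]
The frequency integral equals $\mathcal S[w]+\int d^3k\,|\beta_k|^2k^2/2M_w(k)$. Completing the square in $\beta_k$ yields $\av{H(0)}\ge\mathcal E(\alpha)$.

\emph{Upper bound.} We use Feynman's inequality \cite{Feynman} with a general memory kernel \cite{IT}. Given $w$, put $\tilde w(\nu)=w(|\nu|/\vartheta)$ and take the Gaussian trial measure with covariance $1/[M(1+\tilde w)]$. Jensen's inequality in Eq.~\eqref{Z}, followed by $T\to\infty$, gives
\begin{equation}
E\le\mathcal S[\tilde w]-\int d\mu\int_0^\infty d\tau\,e^{-\omega_k\tau-k^2D_{\tilde w}(\tau)/2},\qquad
D_w(\tau):=\frac2{\pi M}\int_0^\infty\frac{1-\cos\nu\tau}{\nu^2(1+w)}\,d\nu .
\label{D}
\end{equation}
Here $\mathcal S[\tilde w]=\vartheta\mathcal S[w]$. Let $a=\omega_k+k^2/2M_w(k)$, so that $a\le\vartheta\omega_k$. Because $w$ is nonincreasing,
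\[
a^2\int_0^\infty e^{-a\tau}D_{\tilde w}\,d\tau=\frac2{\pi M}\int_0^\infty\frac{dz}{(1+z^2)[1+w(az/\vartheta)]}\le\frac1{M_w(k)} .
\]
Thus $(a-\omega_k)\tau-k^2D_{\tilde w}/2$ has nonnegative mean for the density $ae^{-a\tau}$. By Jensen's inequality the $\tau$ integral in Eq.~\eqref{D} is at least $1/a$. This proves $E\le\vartheta\mathcal E(\alpha/\vartheta)$.

\emph{Outer bounds.} Since $\omega_k^2\le a\Omega_k\le\vartheta^2\omega_k^2$, the gain $\int d\mu\,(1/a-1/\Omega_k)$ lies between $\vartheta^{-2}$ and $1$ times
\[
\int d\mu\,\frac{k^2}{2\omega_k^2}\Big(\frac1M-\frac1{M_w}\Big)=\frac3{2\pi}\int_0^\infty\frac{uw}{1+w}\,d\nu .
\]
The maximum of $(1+u)w/(1+w)-\ln(1+w)$ over $w$ is $\Phi(u)$, attained at $w=u$. This gives the first inequality. For the last one, choose $w=u/\vartheta^3$ and use $\vartheta\Phi(u/\vartheta^3)\ge\vartheta^{-5}\Phi(u)$, which holds because $\Phi(u)/u^2$ decreases. \proofend

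\section{Analysis of the exact running mass}
\label{flow}

Theorem \ref{T1} does not determine the polaron mass, and the gap between its bounds grows logarithmically with $\Lambda$. To go further we control $y(\nu)$ frequency by frequency.

\subsection{Correlation inequalities}

Equation \eqref{Z} has the form of a sine-Gordon theory. Define
\[
S_\ell(f)=\av{X(f)\sin X(\ell)},\qquad Q_\ell(f,g)=\phi(\ell)\,C(f,g)-\av{X(f)X(g)\cos X(\ell)}.
\]
A subscript $M/2$ or $2M$ on an average means that the mass is changed at fixed $\rho$.

\begin{lemma}
\label{L1}
For every finite symmetric measure $\rho$ on phonon lines:

(a) $\phi(f)\ge e^{-C(f,f)/2}$.

(b) $Q_\ell(f,f)\ge S_\ell(f)^2$, and $C$ decreases when $\rho$ increases.

(c) $C\ge(M+\int d\rho\;\ell\otimes\ell)^{-1}$. For our model this says $y\le u_T$.

(d) If $\|h\|=1$, then
\[
\av{X(h)^2e^{MX(h)^2/4}}\le\sqrt2\,\av{X(h)^2}_{M/2},\qquad
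\EE\big[(h,\eta)^2e^{(h,\eta)^2/4M}\big]\le\sqrt2\;\EE_{2M}(h,\eta)^2 .
\]
\end{lemma}

The duplication argument below is Ginibre's \cite{Ginibre}. Monotonicity of $C$ and bounds of type (c) are known for Coulomb and dipole gases \cite{FP}. Inequality \eqref{RSD} and its second- and fourth-moment consequences were proved for lattice Gaussians by Regev and Stephens-Davidowitz \cite{RS}.

\emph{Proof.} For the moment, allow any bounded, strictly positive reference covariance $C_0$ in place of $1/M$. Take two independent copies $X,X'$ and put $X_\pm=(X\pm X')/2$. Under the reference measure $X_+$ and $X_-$ are independent and identically distributed. The interaction weight is $\exp[2\int d\rho\cos X_+(\ell)\cos X_-(\ell)]$. Expanding it shows that $\av{F_1(X_+)F_2(X_-)}$ is a nonnegative symmetric bilinear form in $F_1,F_2$. Apply the Cauchy-Schwarz inequality with $F_1(X)=\cos X(g+f)$ and $F_2(X)=\cos X(g-f)$. The addition formula for cosines turns it into
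\begin{equation}
\phi(g)^2\phi(f)^2\le\phi(g+f)\,\phi(g-f).
\label{RSD}
\end{equation}
To second order in $f$ this reads
\begin{equation}
\partial_f^2\ln\phi(g)\ge-C(f,f).
\label{hess}
\end{equation}
Integration along the ray through $f$ gives (a). At $g=\ell$, Eq.~\eqref{hess} says $Q_\ell(f,f)\ge S_\ell(f)^2/\phi(\ell)$. Also, a variation $\delta\rho$ changes $C$ by $-\int d(\delta\rho)\,Q_\ell$. This proves (b).

For (c), let $\Sigma=MX(h)+\int d\rho\,(\ell,h)\sin X(\ell)$. Gaussian integration by parts gives
\begin{equation}
\av{\Sigma X(f)}=(h,f),\qquad \av{\Sigma^2}=M\|h\|^2+\int d\rho\,(\ell,h)^2\phi(\ell).
\label{SD}
\end{equation}
Now use $\phi\le1$ and Cauchy-Schwarz with $h=(M+\int d\rho\;\ell\otimes\ell)^{-1}f$.

For (d), expand Eq.~\eqref{hess} to second order in $g$. It shows that the joint cumulant of $X(f),X(f),X(g),X(g)$ is nonnegative. By Eq.~\eqref{dual}, the variables $(f,C_0\eta)$ have the same fourth cumulants as the $X(f)$. In both measures, therefore, the squares of any two linear observables are nonnegatively correlated.

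Complete $h=h_1$ to an orthonormal basis $h_j$. Reweight the path measure by $e^{MX(h_1)^2/4}$, and then switch on the factors $e^{MX(h_j)^2/4}$, $j\ge2$, continuously and one after the other. Each intermediate measure is of the same type with a different $C_0$, so $\av{X(h)^2}$ never decreases. The covariances $C_0$ tend strongly to $2/M$, and second moments converge by dominated convergence in the series \eqref{Z}. Finally, Eq.~\eqref{subG} implies $\av{e^{MX(h)^2/4}}\le\sqrt2$. This proves the first bound. The second follows in the same way from the factors $e^{(h_j,\eta)^2/4M}$, which drive $C_0$ to $1/2M$. \proofend

In particular, (d) implies
\begin{equation}
\av{X(\ell)^4}\lesssim\eps\,k^2\tau\,\av{X(\ell)^2}_{M/2}.
\label{four}
\end{equation}

\subsection{Flow inequality}

Define $D_T$ by $k^2D_T(\tau)=(\ell,[M(1+u_T)]^{-1}\ell)$, and let
\begin{equation}
\delta_T=\frac16\int d\mu\,k^4\int_0^Td\tau\,\tau^2e^{-\omega_k\tau}D_T(\tau),\qquad
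\delta M=\frac16\int d\mu\,k^4\int_0^\infty d\tau\,\tau^2e^{-\omega_k\tau}D_u(\tau).
\label{dM}
\end{equation}
Since $D_T,D_u\le\tau/M$, we have $\delta_T\to\delta M$ by dominated convergence, and $\delta M\le3\eps Mu(0)$.

\begin{lemma}
\label{L2}
At every frequency, $(1-K\eps)\,u_T\le y\le u_T$. For $\eps\le\eps_*$, moreover,
\[
M[u_T(0)-y(0)]\le(1+K\sqrt\eps)\,\delta_T .
\]
\end{lemma}

\emph{Proof.} Replace $\rho$ by $\lambda\rho$ with $0\le\lambda\le1$, and denote $d/d\lambda$ by a prime. Let $h$ be a real normalized Fourier mode of frequency $\nu$, and put
\[
\ell_h=(\ell,h),\qquad f=M[1+y(\nu)]\,h,\qquad \Delta=M[\lambda u_T(\nu)-y(\nu)]\ge0 .
\]
Then $C(f,g)=(h,g)$ for all $g$. The first identity in Eq.~\eqref{SD}, and differentiation of $C(h,h)$, give
\begin{equation}
My=\lambda\int d\rho\;\ell_hS_\ell(f),\qquad My'=\int d\rho\;Q_\ell(f,f).
\label{two}
\end{equation}
Define $q_\ell=Q_\ell(f,f)-2\ell_hS_\ell(f)+\ell_h^2$ and $r_\ell=S_\ell(f)-\phi(\ell)\ell_h$. Equation \eqref{two} becomes
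\begin{equation}
\lambda\int d\rho\,q_\ell=2\Delta-\lambda\Delta',\qquad
\lambda\int d\rho\,\ell_hr_\ell=A-\Delta,\qquad A:=\lambda\int d\rho\,\ell_h^2[1-\phi(\ell)].
\label{qr}
\end{equation}

The key step is to bound $r$ by $q$. Fix the interval $I$, and let $\bar{\mathbf h}=\int_Ih$ and $g=\bar{\mathbf h}1_I$. Then $\ell_h=\mathbf k\cdot\bar{\mathbf h}$, and differentiation gives
\[
\bar{\mathbf h}\cdot\nabla_{\mathbf k}r_\ell=\ell_hS_\ell(g)-Q_\ell(f,g).
\]
By Lemma \ref{L1}(b), the quadratic form $(f,a)\mapsto Q_\ell(f,f)-2aS_\ell(f)+a^2$ is nonnegative. Cauchy-Schwarz for the pairs $(f,\ell_h)$ and $(g,0)$ yields
\begin{equation}
|\bar{\mathbf h}\cdot\nabla_{\mathbf k}r_\ell|^2\le q_\ell\,Q_\ell(g,g).
\label{CS}
\end{equation}
Let $p(k)=V_k^2e^{-\omega_k\tau}$ and $W(k)=\int_k^\Lambda z\,p(z)\,dz$. Since $p\,\mathbf k=-\nabla W$ and $W(\Lambda)=0$, we have $\int d^3k\,p\,\ell_hr_\ell=\int d^3k\,W\,\bar{\mathbf h}\cdot\nabla r_\ell$. Equations \eqref{qr} and \eqref{CS} then give the \emph{flow inequality}
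\begin{equation}
(\Delta-A)^2\le B\,(2\Delta-\lambda\Delta'),\qquad
B:=\lambda\int dt\,d\tau\int_{k<\Lambda}d^3k\,\frac{W^2}{p}\,Q_\ell(g,g).
\label{flowineq}
\end{equation}
The function $\Delta$ is smooth, nonnegative and zero at $\lambda=0$. Hence $\Delta'\ge0$ at its maximum on $[0,1]$, and there $(\Delta-A)^2\le2B\Delta$. With bars denoting suprema over $\lambda$, it follows that
\begin{equation}
\Delta(1)\le\bar A+2\bar B+\sqrt{2\bar A\bar B}.
\label{max}
\end{equation}

To estimate $B$, use $1-\cos z\le z^2/2$ and isotropy:
\[
Q_\ell(g,g)\le\tfrac12\av{X(g)^2X(\ell)^2}\le\tfrac12|\bar{\mathbf h}|^2k^2\,\frac{\av{X(\ell)^4}}{k^4}.
\]
The last ratio does not depend on $\mathbf k$. The remaining $k$ integral is handled by a Hardy inequality. Put $U(k)=\int_0^kz^4dz/p(z)$. Integration by parts gives $\int_0^\Lambda k^4W^2/p\,dk=2\int_0^\Lambda kWpU\,dk$, so by Cauchy-Schwarz
\[
\int_0^\Lambda k^4\frac{W^2}p\,dk\le4\int_0^\Lambda p\,\frac{(pU)^2}{k^2}\,dk .
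\]
Since $V_k^2/k$ decreases and $\omega_k-k^2$ increases,
\[
pU\le k\int_0^kz^3e^{-(k^2-z^2)\tau}dz\le k^5\min\Big(\frac14,\frac1{2k^2\tau}\Big).
\]
The angular average of $\ell_h^2$ is $k^2|\bar{\mathbf h}|^2/3$. Combining these bounds with Eq.~\eqref{four}, we obtain
\begin{equation}
B\lesssim\eps\lambda\int d\rho\;\ell_h^2\,\av{X(\ell)^2}_{M/2}\,\min\Big(1,\frac1{k^2\tau}\Big).
\label{B}
\end{equation}

We apply Eq.~\eqref{max} twice. First use $\av{X(\ell)^2}_{M/2}\le4\eps k^2\tau$, which gives $\bar B\lesssim\eps^2Mu_T$. Next, $\phi(\ell)\ge e^{-\eps\omega_k\tau}$, and replacing $\omega_k$ by $\vartheta\omega_k$ in $u_T$ lowers it by at most a factor $\vartheta^3$. For $\nu=0$ this follows by rescaling $\tau$. For $\nu\ne0$ it follows because the $\tau$ integral in Eq.~\eqref{u} equals $(1-e^{-\omega_kT})/[\omega_k(\omega_k^2+\nu^2)]$. Hence $\bar A\le3\eps Mu_T$, and Eq.~\eqref{max} proves the first claim.

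That claim, at masses $M$ and $M/2$ and at coupling $\lambda$, now improves the input. Since $\lambda/(1+\lambda u_T)\le1/(1+u_T)$,
\begin{equation}
\lambda\av{X(\ell)^2}\le(1+K\eps)\,k^2D_T(\tau),\qquad \lambda\av{X(\ell)^2}_{M/2}\lesssim k^2D_T(\tau).
\label{boot}
\end{equation}
At $\nu=0$ we may take $\ell_h^2=k_1^2\tau^2/T$, so that $\frac12\int d\rho\,\ell_h^2k^2D_T=\delta_T$. Using $1-\phi(\ell)\le\av{X(\ell)^2}/2$ and Eq.~\eqref{B}, we get $\bar A\le(1+K\eps)\delta_T$ and $\bar B\lesssim\eps\delta_T$. Equation \eqref{max} proves the second claim. \proofend

\subsection{Polaron mass}

The phonons are gapless, so we avoid exchanging the limits $T\to\infty$ and $P\to0$ and bound $E(\mathbf P)$ directly. For $\Lambda=\infty$, $E(\mathbf P)-E$ refers to the renormalized Hamiltonian recalled in Sec.~\ref{cutoff}.

\begin{theorem}
\label{T2}
For $\eps\le\eps_*$, all $\alpha>0$ and all $\Lambda\le\infty$,
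\[
\big|M_{\rm p}-M[1+u(0)]+\delta M\big|\le K\sqrt\eps\;\delta M .
\]
\end{theorem}

\emph{Proof.} Let $\Lambda<\infty$. Lemma \ref{L1}(a) with $f=\mathbf P$, Lemma \ref{L2} and Eq.~\eqref{limit} give, for $P<M$,
\begin{equation}
E(\mathbf P)-E\le\frac{P^2}{2M_-},\qquad M_-=M[1+u(0)]-(1+K\sqrt\eps)\,\delta M .
\label{Eup}
\end{equation}

For the opposite bound we use a complex shift of McBryan-Spencer type \cite{McB}. For a constant vector $\mathbf v$ with $v\le1/2$,
\[
\frac{\|\mathbf P+\eta\|^2}{2M}=\frac{\|\mathbf P-M\mathbf v+\eta\|^2}{2M}+(\mathbf v,\eta)+T\Big(\mathbf P\cdot\mathbf v-\frac{Mv^2}2\Big).
\]
Insert this in the series \eqref{Z}, pass to the path form and take the modulus of the integrand. The result is
\[
Z_T(\mathbf P)\le e^{-T(\mathbf P\cdot\mathbf v-Mv^2/2)}Z_T^{\mathbf v}(0),
\]
where the superscript refers to the measure $d\rho^{\mathbf v}=\cosh(\tau\,\mathbf k\cdot\mathbf v)\,d\rho$. By convexity of $\ln Z_T(0)$ in $\rho$,
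\begin{equation}
\ln\frac{Z_T^{\mathbf v}(0)}{Z_T(0)}\le\int d(\rho^{\mathbf v}-\rho)\,\phi^{\mathbf v}(\ell)
\le\frac12\int d\rho\,(\tau\,\mathbf k\cdot\mathbf v)^2\phi^{\mathbf v}(\ell)+O(Tv^4).
\label{conv}
\end{equation}
In this proof the $O$ terms may depend on $\alpha$ and $M$. They are uniform in $T$ and $\Lambda$, because $\int d\mu\,k^4/\omega_k^5$ converges at $\Lambda=\infty$.

The operator $\int d(\rho^{\mathbf v}-\rho)\,\ell\otimes\ell$ has norm $O(v^2)$. Lemma \ref{L1}(c) therefore gives $\av{X(\ell)^2}^{\mathbf v}\ge[1-O(v^2)]k^2D_T$. Equation \eqref{four}, the monotonicity in Lemma \ref{L1}(b) and Eq.~\eqref{boot} give $\av{X(\ell)^4}^{\mathbf v}\lesssim\eps\omega_k\tau\,k^2D_T$. Hence
\[
\phi^{\mathbf v}(\ell)\le1-\tfrac12k^2D_T(\tau)\,[1-O(v^2)-K\eps\,\omega_k\tau].
\]
Insert this in Eq.~\eqref{conv} and let $T\to\infty$. The term containing $\omega_k\tau$ contributes at most $K\eps v^2\delta M$ per unit time, because $ze^{-z}\le e^{-z/2}$ and $D_u(2\tau)\le4D_u(\tau)$. We obtain
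\begin{equation}
E(\mathbf P)-E\ge\mathbf P\cdot\mathbf v-\tfrac12M_+v^2-O(v^4),\qquad M_+=M[1+u(0)]-(1-K\eps)\,\delta M .
\label{Elow}
\end{equation}
Equations \eqref{Eup} and \eqref{Elow} both pass to the limit $\Lambda\to\infty$. Choosing $\mathbf v=\mathbf P/M_+$ and letting $P\to0$ gives $M_-\le M_{\rm p}\le M_+$. \proofend

\section{Removing the cutoff}
\label{cutoff}

The term of order $\alpha^2$ in the perturbation series for $E$ is
\begin{equation}
E_2=-\frac12\iint\frac{d\mu\,d\mu'\;(\mathbf k\cdot\mathbf k'/M)^2}{\Omega_k^2\,\Omega_{k'}^2\,(\Omega_k+\Omega_{k'}+\mathbf k\cdot\mathbf k'/M)} .
\label{E2}
\end{equation}
It diverges logarithmically with $\Lambda$, while $E_\MF$ diverges linearly. The operators $H(\mathbf P)-E_\MF-E_2$ converge in the norm resolvent sense as $\Lambda\to\infty$, and their ground state energies converge \cite{Lampart,HL}. The renormalized energy is
\[
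E_{\rm ren}=\lim_{\Lambda\to\infty}(E-E_\MF-E_2).
\]

\begin{theorem}
\label{T3}
For $\eps\le\eps_*$, all $\alpha>0$ and all $\Lambda<\infty$,
\[
\Big|E-E_\MF-E_2-\frac3{2\pi}\int_0^\infty\Big[\ln(1+u)-u+\frac{u^2}2\Big]d\nu\Big|\le K\eps\,x^2\ln(1+x).
\]
\end{theorem}

\emph{Proof.} Primes now refer to a second line $\ell'$. Put $\sigma^2=\|\ell\|^2/M\le2\eps\omega_k\tau$ and $\gamma=(\ell,\ell')/M$. Since $|\gamma|\le\sigma\sigma'$,
\begin{equation}
1-\tfrac12(\sigma^2+\sigma'^2)\le\phi_0\phi_0'\le\phi_0\phi_0'\cosh\gamma\le1 .
\label{el}
\end{equation}
Separate the first two orders of $\phi(\ell)$ in the coupling:
\[
\phi=\phi_0+\phi_1+\chi,\qquad \phi_1=\int d\rho'\,\phi_0\phi_0'(\cosh\gamma-1).
\]
We will show that
\begin{equation}
\frac1T\int d\rho\,|\chi-\chi_{\rm d}|\lesssim\eps\,x^2\ln(1+x),\qquad
\chi_{\rm d}(\ell):=-\frac1{2M}\Big(\ell,\frac{u_T^2}{1+u_T}\,\ell\Big).
\label{goal}
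\end{equation}

\emph{Reduction to Eq.~\eqref{goal}.} We have $\ln Z_T(0)=\int_0^1\frac{d\lambda}\lambda\int d(\lambda\rho)\,\phi$, with $\phi$ evaluated at coupling $\lambda$. The term $\phi_0$ contributes $E_\MF$ to the energy.

The term $\phi_1$ contributes $E_2$. To see this, let $T\to\infty$ by dominated convergence and integrate over the end points of two lines at fixed overlap length $z$. This leaves the weight $(\Omega_k^{-1}+\Omega_{k'}^{-1})^2e^{-(\Omega_k+\Omega_{k'})z}dz$. By parity, $\cosh\gamma-1$ may be replaced by $e^{-\gamma}-1+\gamma$, where $\gamma=z\,\mathbf k\cdot\mathbf k'/M$. The $z$ and $\lambda$ integrals then give Eq.~\eqref{E2}.

Finally, $\int d\rho\,\chi_{\rm d}=-\frac12\tr[u_T^3/(1+u_T)]$ integrates over $\lambda$ to the frequency integral in the theorem. The error is bounded by Eq.~\eqref{goal} with $x$ replaced by $\lambda x$, integrated against $d\lambda/\lambda$.

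\emph{Elementary estimates.} Let $d\tilde\rho=e^{\omega_k\tau/2}d\rho$. For $\eps\le\eps_*$,
\begin{equation}
e^{K\sigma^2}d\rho\le d\tilde\rho,\qquad \sigma^2e^{K\sigma^2}d\rho\lesssim\eps\,d\tilde\rho .
\label{absorb}
\end{equation}
Put $b(\tau)=x\min(1,\sqrt\tau)$ and $\bar b=\min(1,b)$. Then, for $F\ge0$,
\begin{equation}
\frac1T\int d\tilde\rho\,\sigma^2F(\tau)\lesssim x\int_0^\infty\min(\tau^{-3/2},\tau^{-5})F(\tau)\,d\tau,\qquad
\int d\tilde\rho'\,\gamma^2\lesssim\sigma^2b(\tau).
\label{E12}
\end{equation}
The first bound follows from Eq.~\eqref{units} and $\omega_k\ge\max(k,k^2)$. In the second, the left side is at most $8(\ell,u_\infty\ell)/M$. This is bounded both by $8x\sigma^2$ and by
\[
\frac{8k^2}{MT}\sum_\nu\min\Big(\tau^2,\frac4{\nu^2}\Big)\frac{2x}{\sqrt{1+2|\nu|}}\lesssim x\sqrt\tau\,\sigma^2 .
\]
For the zero mode we used $\tau/T\le\sqrt\tau$, and we compared the rest of the sum with an integral. The same comparison gives
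\begin{equation}
\frac1T\int d\rho\,|\chi_{\rm d}|\lesssim\frac{x^3}{1+x}+\int_1^\infty\frac{x^3\,ds}{s(s+x)}\lesssim x^2\ln(1+x).
\label{chid}
\end{equation}

\emph{Long lines, $b(\tau)\ge1$.} These occur only if $x\ge1$ and $\tau\ge x^{-2}$. Taylor expansion, Eq.~\eqref{subG} and Lemma \ref{L2} give
\[
\Big|\phi-\phi_0-\frac1{2M}\Big(\ell,\frac{u_T}{1+u_T}\ell\Big)\Big|\lesssim\sigma^4+\eps\sigma^2 .
\]
By Eq.~\eqref{el} and $\gamma^2/2\le\cosh\gamma-1\le(\gamma^2/2)\cosh\gamma$,
\[
\Big|\phi_1-\frac{(\ell,u_T\ell)}{2M}\Big|\lesssim\int d\rho'\,\gamma^2(\sigma^2+\sigma'^2).
\]
Thus $|\chi-\chi_{\rm d}|\lesssim(\sigma^2+\eps)\sigma^2b(\tau)$. By Eqs.~\eqref{absorb} and \eqref{E12}, long lines contribute at most
\[
K\eps x^2\int_{x^{-2}}^\infty\min(\tau^{-1},\tau^{-5})\,d\tau\lesssim\eps x^2\ln(1+x).
\]

\emph{Short lines, $b(\tau)<1$.} Here $\phi_1$ has to be cancelled exactly. Write $Y=Y(\ell)$ and $Y'=Y(\ell')$. Singling out one line in the series \eqref{Z} gives
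\[
\EE[Ye^{\theta Y}]=\int d\rho'\,\phi_0'\,\gamma\,e^{\theta\gamma}\,\EE\,e^{\theta Y-Y'} .
\]
Integrate over $0\le\theta\le1$ and use the symmetries $\eta\to-\eta$ and $\ell'\to-\ell'$. With Eq.~\eqref{dual} we obtain the identity
\begin{equation}
\chi=\int_0^1d\theta\int d\rho'\,\phi_0\phi_0'\Big\{\gamma\sinh(\theta\gamma)\,\EE[\cosh\theta Y\cosh Y'-1]-\gamma\cosh(\theta\gamma)\,\EE[\sinh\theta Y\sinh Y']\Big\}.
\label{chi}
\end{equation}

By Eq.~\eqref{y} and Lemma \ref{L1}(c), $\EE_{2M}(h,\eta)^2\le M\min\{2,(h,u_Th)\}$ for $\|h\|=1$. Lemma \ref{L1}(d) and Eq.~\eqref{E12} then give $\EE[Y^2e^{Y^2/4\sigma^2}]\lesssim\sigma^2\bar b$. Since $2|Y|\le Y^2/8\sigma^2+8\sigma^2$, it follows that
\[
\EE[\sinh^2Y]\lesssim\sigma^2\bar b\,e^{8\sigma^2},\qquad \EE[(\sinh Y-Y)^2]\lesssim\sigma^6\bar b\,e^{8\sigma^2}.
\]
With $L=e^{8(\sigma^2+\sigma'^2)}$, Cauchy-Schwarz yields
\begin{align*}
\EE[\cosh\theta Y\cosh Y'-1]&\lesssim(\sigma^2\bar b+\sigma'^2\bar b')\,L,\\
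\big|\EE[\sinh\theta Y\sinh Y'-\theta YY']\big|&\lesssim(\sigma^2+\sigma'^2)\,\sigma\sigma'\sqrt{\bar b\bar b'}\,L,
\end{align*}
and $|\EE[YY']|\lesssim\sigma\sigma'\sqrt{\bar b\bar b'}$. If $\tau\le\tau'$, then $|\gamma|\le\sigma\sigma'\sqrt{\tau/\tau'}$ and $1\le\bar b'/\bar b\le\sqrt{\tau'/\tau}$. Hence $|\gamma|\max(\bar b,\bar b')\le\sigma\sigma'\sqrt{\bar b\bar b'}$, and by symmetry the same holds for $\tau\ge\tau'$. Inserting these bounds and Eq.~\eqref{el} in Eq.~\eqref{chi}, we find
\begin{equation}
\Big|\chi+\frac12\int d\rho'\,\gamma\,\EE[YY']\Big|\lesssim\int d\rho'\,L\,(\sigma^2+\sigma'^2)\,|\gamma|\,\sigma\sigma'\sqrt{\bar b\bar b'} .
\label{short}
\end{equation}

By Eq.~\eqref{y} and Lemma \ref{L2},
\[
-\frac12\int d\rho'\,\gamma\,\EE[YY']=-\frac1{2M}\Big(\ell,\frac{u_Ty}{1+y}\ell\Big)=\chi_{\rm d}\,[1+O(\eps)].
\]
This error is covered by Eq.~\eqref{chid}.

On the right of Eq.~\eqref{short}, only $\gamma$ depends on the starting time $t'$, and $\int dt'|\gamma|\le\sigma\sigma'\sqrt{\tau\tau'}$. After integration against $d\rho/T$ the bound therefore factorizes. By Eq.~\eqref{absorb} it is at most $K\eps N_{\rm short}N_{\rm all}$, where
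\[
N=\frac1T\int d\tilde\rho\,\sigma^2\sqrt{\tau\bar b}\lesssim x\int\min(\tau^{-1},\tau^{-9/2})\sqrt{\bar b(\tau)}\,d\tau
\]
is taken over short lines or over all lines. For $x<1$ both factors are $\lesssim x^{3/2}$. For $x\ge1$ we have $N_{\rm short}\lesssim x$ and $N_{\rm all}\lesssim x\ln(1+x)$. In either case Eq.~\eqref{goal} follows. \proofend

\section{Results: polaron energy and effective mass}
\label{results}

\emph{Energy.} Letting $\Lambda\to\infty$ in Theorem \ref{T3} and using $d\nu=s\,ds$ leads to
\begin{equation}
R(x)=\frac3{2\pi}\int_1^\infty\Big[\ln(1+u_\infty)-u_\infty+\frac{u_\infty^2}2\Big]s\,ds,
\label{R}
\end{equation}
with $u_\infty$ from Eq.~\eqref{uinf}. The bracket is at least $u_\infty^3/[3(1+u_\infty)]$, and $u_\infty\ge x/s$. Therefore $R(x)\ge x^2\ln(1+x)/2\pi$. The error in Theorem \ref{T3} is thus a relative error of order $\eps$ for every $x$, which proves Eq.~\eqref{main2}. The renormalized energy crosses over from a cubic law at $x\ll1$ to $R\simeq(3/\pi)x^2\ln x$ at $x\gg1$.

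\emph{Mass.} In Eq.~\eqref{dM} we use
\[
\int_0^\infty\tau^2e^{-\omega\tau}(1-\cos\nu\tau)\,d\tau=\frac1{\omega^3}\,\partial_\nu^2\,\frac{\nu^4}{\omega^2+\nu^2}.
\]
At $\Lambda=\infty$ this gives
\[
\delta M=\frac{2x}{\pi^2}\int_0^\infty\frac{\partial_\nu^2[\nu^4\mathcal I(\nu)]}{\nu^2(1+u_\infty)}\,d\nu,\qquad
\mathcal I(\nu)=\int_0^\infty\frac{k^4\,dk}{(1+k^2)^2(\omega_k^2+\nu^2)}=\frac{\pi(s^2+s-1)}{s(1+s)^4}.
\]
Carrying out the derivatives and restoring the mass unit $2m$, we find $\delta M=mG(x)$ with
\begin{equation}
G(x)=\frac{3x}\pi\int_1^\infty\Big[\frac4{(1+s)^2}+\frac1{s^2}-\frac1{s^4}\Big]\frac{ds}{1+u_\infty}.
\label{G}
\end{equation}
Together with Theorem \ref{T2} this proves Eq.~\eqref{main3}.

The term $Mx$ is the known induced mass of a heavy impurity \cite{AP}. The function $G$ is the quantum recoil correction to it. It is analytic, increasing and concave, with $G\simeq8x/\pi$ for $x\ll1$ and $G\simeq(15/2\pi)\ln x$ for $x\gg1$. For comparison, the MF mass is
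\[
M+\frac23\int d\mu\,\frac{k^2}{\Omega_k^3}=M(1+x)-\frac{8x}\pi\,m\,[1+O(\eps)].
\]
Mean-field theory thus replaces $G$ by its tangent at the origin. At fixed $x$ and small $\eps$, phonon correlations add the mass $m[8x/\pi-G(x)]>0$. For heavy impurities this confirms, and makes quantitative, the enhancement over MF theory and the smooth crossover predicted in Ref.~\cite{GSRD}.

\emph{Comparison with the RG.} Let $\eps\to0$ at fixed $x$ and $\Lambda$. By Theorem \ref{T1}, $E-E_\MF\to-J$. In the same limit, the mass flows of Refs.~\cite{GSRD,Grusdt} both integrate to $M[1+\hat u(\omega_k)]$, where $\hat u(z)=\frac2{3M}\int_{\omega_k>z}d\mu\,k^2/\omega_k^3$. Their energy formulas both reduce to $E_\MF-J_{\rm RG}$, with
\[
J_{\rm RG}=\int d\mu\,\frac{k^2}{2M\omega_k^2}\,\frac{\hat u(\omega_k)}{1+\hat u(\omega_k)}=\frac34\int_0^\infty\Phi(\hat u(z))\,dz .
\]
Now $u(\nu)$ is the average of $\hat u(\nu/a)$ over $a>0$ with probability density $2a/(1+a^2)^2$, whose mean is $\pi/2$. Since $\Phi$ is strictly convex, Jensen's inequality gives $J<J_{\rm RG}$.

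For sufficiently heavy impurities, both RG schemes therefore lie below the true ground state energy, at any given $x$ and $\Lambda$. The reason is that a momentum-shell flow replaces the Lorentzian response of each phonon by a step function. As $\Lambda\to\infty$ the ratio $J_{\rm RG}/J$ tends to $4/\pi$, the mismatch in the logarithmic coefficient noticed by Lampart \cite{Lampart}.

\section{Possible experimental realizations}
\label{exp}

For $^{133}$Cs in a $^7$Li condensate, $\eps\approx0.053$. The two sides of Eq.~\eqref{main1}, divided by $\alpha$, are then the same function $\mathcal E(\alpha)/\alpha$ at couplings that differ by about $5\%$.

For this mixture $x\approx0.014\,\alpha$. The depletion criterion of Ref.~\cite{GSRD} limits the Fr\"ohlich description to $\alpha$ below about $0.13\,a_{\rm IB}/a_{\rm BB}$, where $a_{\rm BB}$ is the boson-boson scattering length. Reaching $x\sim1$ thus requires $a_{\rm IB}/a_{\rm BB}$ of several hundred. A measured energy also contains short-distance physics that cuts off the logarithm in $E_2$, and our theorems do not address that contribution. The most direct test of Eqs.~\eqref{R} and \eqref{G} would be a Monte Carlo calculation at large $M/m$.

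\section{Conclusion and Outlook}
\label{out}

We have turned the running-mass picture of the Bose polaron into a theory with proven errors. A variational running mass encloses the ground state energy at every coupling and mass ratio. For heavy impurities, a flow inequality fixes the exact running mass at all frequencies, and it yields the renormalized energy and the mass crossover in closed form.

Two limitations remain. The constants $K$ and $\eps_*$ in Theorems \ref{T2} and \ref{T3} have not been evaluated, so only Theorem \ref{T1} supplies explicit error bars for a given mixture. For light impurities, including the benchmark $M/m\approx0.26$ of Refs.~\cite{GSRD,MC}, Theorem \ref{T1} holds but leaves a wide interval. Narrowing it, and extending the flow inequality to real-time dynamics, are natural next steps.

\end{document}
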